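\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gb}{\overline{G}}

\begin{document}

\title{Exact law for the giant quantum metric of diluted flat bands in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Removing most of the states of a flat band (FB) can strongly increase its quantum metric and its Kubo-Greenwood conductivity. This effect was derived for chains, by neglecting the overlap between FB states. We solve the problem without this approximation, for a bipartite metal that carries on one sublattice a density $y$ of vacancies, or of stubs with arbitrary coupling $\alpha$. The conductivity turns out to be exactly linear in the averaged one-particle Green's function. In dimension $d\ge2$, for a smooth Fermi surface without flat parts, we prove that it is asymptotic to $\pi W/\Gamma$ as $y\to0$. Here $\Gamma^2/\alpha^2+\pi\rho\Gamma=y$, and $\rho$ and $W$ are constants of the clean metal. This law is uniform in $\alpha$ and holds in the infinite system at zero broadening. The boost therefore survives in two and three dimensions, as $1/y$ for $\alpha^2\gg y$ and as $1/(\alpha\sqrt y)$ for $\alpha^2\ll y$. The chain obeys a different crossover function, which is also obtained exactly.
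\end{abstract}

\maketitle

In a flat band (FB) the group velocity vanishes, and response functions are governed by the geometry of the eigenstates. The quantum metric (QM) \cite{provost} enters the superfluid weight \cite{peotta} and the Kubo-Greenwood conductivity $\sigma_{fb}$ at the FB energy \cite{mayou,mitscherling}. Bouzerar \cite{bouzerar} discovered that diluting the FB of the sawtooth chain or of the stub lattice to a density $y\ll1$ raises $\sigma_{fb}$ to $1/(3y)$, in reduced units. His derivation neglects the overlap between FB states. It fails when the stub coupling satisfies $\alpha^2<y$, a regime that was left unsolved, and it cannot test his suggestion that the boost extends beyond one dimension. Later studies have dealt with periodically diluted chains \cite{thumin}, with vacancies in graphene \cite{marsal}, and with transport in FBs broadened by disorder \cite{chau,yin,fu}. To our knowledge, none gives the dilute law in higher dimension. In this work we derive this law, with its exact prefactor and for every coupling, and we complete the solution of the chain. All results are analytical.

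We consider a $d$-dimensional bipartite host with one A and one C orbital per cell. The hoppings $t_{\delta}=t_{-\delta}$, from an A site at $r$ to the C sites at $r+\delta$, are real and of finite range. The host bands are $\pm\eps(k)$, where $\eps(k)=\sum_\delta t_\delta e^{ik\cdot\delta}$ is real and not identically zero. Each A site receives, independently with probability $y$, a stub B at the same position, attached by a hopping $\alpha$. We set $n_r=1$ if the stub is present and $n_r=0$ otherwise. The Hamiltonian reads
\begin{equation}
H=-\begin{pmatrix}0&D\\ D^\dagger&0\end{pmatrix},\qquad D=(\eps,\ \alpha n),
\label{ham}
\end{equation}
where $D$ maps the C and B orbitals to the A orbitals. The value $\alpha=\infty$ is allowed and stands for vacancies on the A sublattice. The sublattice imbalance produces a FB at $E=0$ with $y$ states per cell. The stub lattice of Ref.~\cite{bouzerar} is the case $d=1$, $\eps=2\cos(k/2)$.

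Let $\E$ be the disorder average, $\tau$ the averaged trace per cell in the infinite system, and $\langle\cdot\rangle$ the Brillouin zone average. We write $\partial O=-i[x,O]$, and a prime denotes $\partial/\partial k_x$. At $E=0$ and broadening $\eta$, the Kubo-Greenwood conductivity along $x$ is, in reduced units \cite{units},
\begin{equation}
\sigma(\eta)=\tau\Big[\frac{\eta}{H^2+\eta^2}\,\partial H\,\frac{\eta}{H^2+\eta^2}\,\partial H\Big].
\label{kubo}
\end{equation}
We define $\sigma_{fb}=\lim_{\eta\to0}\sigma(\eta)$. Although we assume no gap above the FB, this limit exists, is finite, and equals
\begin{equation}
\sigma_{fb}=\tau\big[(\partial P)^2\big]=2y\,g_{fb}.
\label{metric}
\end{equation}
Here $P$ is the FB projector, and $g_{fb}$ is the real space QM \cite{marrazzo} per FB state, with all overlaps included.

Our first result removes the two-particle character of Eq.~(\ref{kubo}). Introduce, on the A sublattice,
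\begin{equation}
G=(\eps^2+\alpha^2n+\eta^2)^{-1},
\label{green}
\end{equation}
and let $\Gb(k)$ be the Fourier transform of $\E G$. It is shown in Appendix A that
\begin{equation}
\sigma(\eta)=\langle w\,\Gb\rangle,\qquad w=\eps'^2-\eps\eps''.
\label{identity}
\end{equation}
This identity holds for all $y$, $\alpha$ and $\eta$. It also holds for correlated or periodic stubs, since it only uses the translation invariance of their distribution.

The second result confines $\Gb$ between two free propagators. For all $d$, $y$ and $\alpha$, at $\eta=0$,
\begin{equation}
\frac1{\eps^2+\alpha^2y}\le\Gb(k)\le\frac1{\eps^2+\Gamma_+^2},
\label{bounds}
\end{equation}
where $\Gamma_+>0$ solves
\begin{equation}
\frac{\Gamma_+^2}{\alpha^2}+\Lambda(\Gamma_+)=y,\qquad
\Lambda(z)=\Big\langle\ln\Big(1+\frac{z^2}{\eps^2}\Big)\Big\rangle .
\label{gplus}
\end{equation}
The lower bound is Jensen's inequality. The upper bound (Appendix B) is obtained by gradually trading a uniform potential for random stubs. It controls the rare large regions free of stubs, and it is what allows us to set $\eta=0$.

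From now on the host is a metal, unless stated otherwise. By this we mean that its Fermi surface $S=\{k:\eps(k)=0\}$ is not empty and that $\nabla\eps\ne0$ on $S$. We define
\begin{equation}
\rho=\langle\delta(\eps)\rangle,\qquad W=\langle\eps'^2\,\delta(\eps)\rangle ,
\end{equation}
and suppose $W>0$. Since $\Lambda(z)\simeq2\pi\rho z$ at small $z$, the two bounds in Eq.~(\ref{bounds}) merge at weak coupling. This gives, in every dimension,
\begin{equation}
\sigma_{fb}\simeq\frac{\pi W}{\alpha\sqrt y}\qquad(\alpha^2/y\to0),
\label{weak}
\end{equation}
where $\simeq$ means that the ratio tends to one.

We now state the main result, which is proved in Appendix C. Suppose that $d\ge2$ and that $S$ has no flat part: for each direction, the points of $S$ whose normal is parallel to it form a set of zero area. Let $\Gamma>\eta$ be the root of
\begin{equation}
(\Gamma^2-\eta^2)\Big(\frac1{\alpha^2}+\frac{\pi\rho}{\Gamma}\Big)=y .
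\label{gamma}
\end{equation}
Then, uniformly in $0<\alpha\le\infty$,
\begin{equation}
\Gamma\,\sigma(\eta)\longrightarrow\pi W\qquad(y\to0,\ \eta\to0).
\label{main}
\end{equation}
No relation between $y$ and $\eta$ is required. In particular, at $\eta=0$,
\begin{equation}
\sigma_{fb}\simeq\frac{\pi^2\rho W}{2y}\left[1+\sqrt{1+\frac{4y}{(\pi\rho\alpha)^2}}\,\right].
\label{law}
\end{equation}

For vacancies, or for any fixed $\alpha$, Eq.~(\ref{law}) gives
\begin{equation}
\sigma_{fb}\simeq\frac{\pi^2\rho W}{y},\qquad g_{fb}\simeq\frac{\pi^2\rho W}{2y^2}.
\label{strong}
\end{equation}
The exponent is thus independent of the dimension. The spread $\sqrt{g_{fb}}$ is of order $1/y$. In a chain this is the distance between stubs, whereas for $d\ge2$ it is much larger than that distance, $y^{-1/d}$. A volume of this linear size contains of the order of $y^{1-d}$ FB states, so that a picture of non-overlapping states is not available.

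Equation~(\ref{gamma}) has the form of the self-consistent $T$-matrix, or dilute coherent potential, approximation \cite{soven}. Within that approximation vertex corrections vanish \cite{velicky}, and approximate theories of chiral metals with unbalanced vacancies are well developed \cite{ostrovsky}. The content of Eq.~(\ref{main}) is that the formula is asymptotically exact, for a transport coefficient and down to $\eta=0$. For comparison, the self-consistent equation of the weakly disordered Anderson model was justified in Ref.~\cite{black} at a broadening that is a positive power of the disorder. Our variance estimate follows the strategy of that work.

Two examples satisfy the hypotheses. The first is the simple cubic lattice at half filling. The second is a plane of chains coupled by a hopping $0<t_\perp<1$, with A and C forming a checkerboard, for which $\eps=2\cos(k_x/2)+2t_\perp\cos(k_y/2)$. Integrating over $k_x$ gives $\rho=\mathsf K/\pi^2$ and $W=\mathsf E/\pi^2$, where $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals of modulus $t_\perp$. At fixed $\alpha$,
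\begin{equation}
\sigma_{fb}\simeq\frac{\mathsf K(t_\perp)\,\mathsf E(t_\perp)}{\pi^2y}.
\label{chains}
\end{equation}
As $t_\perp\to0$ the prefactor tends to $1/4$, and not to the value $1/3$ of the single chain. The dilute limit and the one-dimensional limit do not commute.

We therefore turn to the chain itself. There $w=1$, and Eq.~(\ref{identity}) reduces to $\sigma_{fb}=\E G_{00}$. For $y=1$ this returns the known value $1/(\alpha\sqrt{4+\alpha^2})$ \cite{bouzerar}. When $y\to0$ and $\alpha^2/y\to\nu\in(0,\infty]$, we find (Appendix D)
\begin{equation}
y\,\sigma_{fb}\longrightarrow F(\nu)=\int_0^\infty L(s)^2\,ds ,
\label{F}
\end{equation}
where $L$ is the unique solution of
\begin{equation}
s\frac{d^2L}{ds^2}=(1-e^{-\nu s})L,\quad L(0)=1,\quad L(\infty)=0 .
\label{ode}
\end{equation}
One has $F(\infty)=1/3$, which proves the law of Ref.~\cite{bouzerar}. In the opposite regime Eq.~(\ref{weak}) gives $\sigma_{fb}\simeq1/(2\alpha\sqrt y)$. This explains the divergence at small $\alpha$ that was observed numerically in Ref.~\cite{bouzerar}, where the analytical approach predicted a saturation.

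Three further consequences are derived in Appendix E. First, ordering the stubs cannot remove the boost. For a metallic host in any dimension, and for any translation invariant distribution of stubs of density $y$,
\begin{equation}
\liminf_{\eta\to0}\sum_{\mu=1}^d\sigma_{\mu\mu}(\eta)\ge\frac{4\mathcal A^2+o(1)}{y}.
\label{any}
\end{equation}
Here $\mathcal A$ is the area of $S$ divided by the volume of the Brillouin zone, and the $o(1)$ depends neither on $\alpha$ nor on the distribution. Second, the Fermi surface matters. On a honeycomb host, random stubs of fixed coupling or random vacancies give at most $\sigma_{fb}=O(\ln(1/y))$. Third, a bounded displacement of the orbitals leaves the leading behaviour of the QM unchanged. This carries the law $2yg_{fb}\simeq1/(3y)$ over to the sawtooth chain.

These statements have a definite scope. They concern the QM, and the Kubo-Greenwood formula with constant broadening that measures it. Other prescriptions for the dc limit of a FB give different answers \cite{huhtinen}, and we make no claim about diffusion. The pair mass involves a metric minimized over the orbital positions \cite{minimal,ducorsky}, which is not computed here. The isotropic square lattice, whose Fermi surface is flat and singular, obeys Eqs.~(\ref{identity}) and (\ref{bounds}) but is not covered by Eq.~(\ref{law}).

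In summary, the boost of the QM by dilution occurs in every dimension when the FB is created inside a bipartite metal. For $d\ge2$ and a Fermi surface without flat parts, its size is fixed by two constants of the clean metal through Eq.~(\ref{law}). In one dimension it is given by Eq.~(\ref{F}). Adatoms or vacancies placed on one sublattice of such a metal thus produce zero modes whose spread far exceeds the distance between defects as soon as $d\ge2$.

\subsection*{Appendix A : Conductivity, Green's function and quantum metric}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We derive Eqs.~(\ref{identity}) and (\ref{metric}), after fixing some conventions. For $\eta>0$ and any potential $V\ge0$, the elements of $(\eps^2+V+\eta^2)^{-1}$ decay exponentially, with constants independent of $V$ \cite{combes}. All the lattice sums at $\eta>0$ therefore converge absolutely. The trace $\tau$ is cyclic, and $\tau(\partial O)=0$ because a commutator with $x$ has no diagonal elements. For vacancies we set $\alpha^{-2}=0$ and $D=(1-n)\eps$, and $G$ is the inverse of the restriction of $\eps^2+\eta^2$ to the remaining A sites, extended by zero. The derivations apply with this reading.

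The two blocks of $(H^2+\eta^2)^{-1}$ are $G=(DD^\dagger+\eta^2)^{-1}$ and $R/\eta^2$, where
\begin{equation}
R=\eta^2(D^\dagger D+\eta^2)^{-1}=1-D^\dagger GD .
\end{equation}
With $D'=\partial D=(\eps',0)$, Eq.~(\ref{kubo}) becomes
\begin{align}
\sigma(\eta)&=2\tau(GD'RD'^\dagger)\label{pos}\\
&=2\tau(G\eps'^2)-2\tau(G\,\eps\eps'\,G\,\eps\eps').\label{two}
\end{align}
The potential commutes with $x$, so that $\partial G=-2G\eps\eps'G$. The relation $\tau[\partial(G\eps\eps')]=0$ then reads
\begin{equation}
2\tau(G\,\eps\eps'\,G\,\eps\eps')=\tau\big[G(\eps'^2+\eps\eps'')\big].
\end{equation}
Substitution in Eq.~(\ref{two}) gives Eq.~(\ref{identity}).

As $\eta\to0$, $\Gb(k)$ increases. By Appendix B its limit is bounded. Hence $\sigma_{fb}$ exists, and $T=(DD^\dagger)^{1/2}$ satisfies $\tau(T^{-2})<\infty$. In particular $T$ has no kernel. We can write $D^\dagger=UT$ with $U$ an isometry, and $P=1-UU^\dagger$. Counting orbitals gives $\tau(P)=y$.

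Let $\|O\|_\tau^2=\tau(O^\dagger O)$. Differentiating $R$ gives
\begin{equation}
\partial R=-X_\eta-X_\eta^\dagger,\qquad X_\eta=U\,TG\,D'R .
\end{equation}
By dominated convergence in the spectral representation of $T$, both $TG$ and $G^{1/2}$ tend to $T^{-1}$ in the norm $\|\cdot\|_\tau$. The contractions $R$ and $R^{1/2}$ tend strongly to $P$. Therefore $X_\eta\to X=UT^{-1}D'P$ in this norm, and $\partial P=-X-X^\dagger$ element by element. Since $X=(1-P)XP$, we get $\tau[(\partial P)^2]=2\|T^{-1}D'P\|_\tau^2$. This is also the limit of $\sigma(\eta)=2\|G^{1/2}D'R^{1/2}\|_\tau^2$, which proves Eq.~(\ref{metric}).

\subsection*{Appendix B : Interpolation between a uniform potential and random stubs}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

This appendix establishes Eqs.~(\ref{bounds}) and (\ref{weak}). The construction is inspired by the differential effective medium \cite{bruggeman}, and by the barrier method for sums of rank one matrices \cite{bss}. We write
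\begin{equation}
\gamma(z)=\big\langle(\eps^2+z^2)^{-1}\big\rangle .
\end{equation}
The function $\Lambda$ is finite and vanishes at $z=0$, because the logarithm of a nonzero trigonometric polynomial is integrable.

Fix $\eta>0$ and $0<m_0<\alpha^2$. For $0\le m\le m_0$, give each A site the potential $V_r=\alpha^2$ with probability $p(m)$ (then $n_r=1$), and $V_r=m$ otherwise. Let $G=(\eps^2+V+\eta^2)^{-1}$ and $\beta=1/(\alpha^2-m)$. Filling an empty site $r$ is a rank one perturbation,
\begin{equation}
G\ \to\ G-\frac{G|r\rangle\langle r|G}{\beta+G_{rr}} .
\label{rank}
\end{equation}
Given a continuous function $u(m)>0$, we tie $p$ to $m$ by $dp/dm=-(1-p)(\beta+u)$. This integrates to
\begin{equation}
\frac{1-p(0)}{1-p(m_0)}=\Big(1-\frac{m_0}{\alpha^2}\Big)\exp\Big(-\int_0^{m_0}u\,dm\Big).
\label{ends}
\end{equation}

The derivative of $\E G$ has two parts. The change of the potential on the empty sites gives $-\sum_r\E[(1-n_r)G|r\rangle\langle r|G]$. The change of $p$ gives $dp/dm$ times the sum over $r$ of the averaged increments (\ref{rank}), taken at $n_r=0$. Multiplying by $1-p$ turns this condition into a factor $1-n_r$. Adding the two parts,
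\begin{equation}
\frac{d\,\E G}{dm}=\sum_r\E\Big[(1-n_r)\frac{u-G_{rr}}{\beta+G_{rr}}\,G|r\rangle\langle r|G\Big].
\label{flow}
\end{equation}
To justify this in infinite volume, let $V$ vary in a finite box only, integrate over $m$, and send the box to infinity. The limit is dominated thanks to the uniform exponential decay of $G$, and to the bound $G_{rr}\ge(\|\eps\|_\infty^2+m+\eta^2)^{-1}$ on empty sites.

Now choose $u=\gamma(\sqrt{m+\eta^2})$. Since $V\ge m$, we have $G_{rr}\le u$ in every configuration. The right side of Eq.~(\ref{flow}) is then a positive operator, and $\E G$ is smaller at $m=0$ than at $m=m_0$. Put $m_0=z^2$ and $p(m_0)=y_1$. We have $\int u\,dm\le\Lambda(z)$, so Eq.~(\ref{ends}) gives $p(0)\le y_1+z^2/\alpha^2+\Lambda(z)$. Moreover $\E G$ decreases when the density or the broadening increases. Displaying the parameters as $\Gb_{y,\alpha,\eta}$, we obtain for all $\eta>0$, and hence for $\eta=0$,
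\begin{equation}
\begin{gathered}
\Gb_{y,\alpha,\eta}\le\Gb_{y_1,\alpha_1,z},\qquad\alpha_1^2=\alpha^2-z^2,\\
\text{whenever}\quad y_1=y-z^2/\alpha^2-\Lambda(z)\ge0 .
\end{gathered}
\label{compare}
\end{equation}
The choice $y_1=0$ is the upper bound in Eq.~(\ref{bounds}). The lower bound follows from the operator convexity of the inverse.

For a metal and a continuous function $f$, integration along the level surfaces of $\eps$ gives
\begin{equation}
z\Big\langle\frac f{\eps^2+z^2}\Big\rangle\longrightarrow\pi\langle f\delta(\eps)\rangle\qquad(z\to0).
\label{lorentz}
\end{equation}
Thus $\gamma(z)\simeq\pi\rho/z$, and $\Lambda(z)\simeq2\pi\rho z$ because $d\Lambda/dz=2z\gamma$. Equation~(\ref{gplus}) implies $y-\Lambda(\alpha\sqrt y)\le\Gamma_+^2/\alpha^2\le y$, so that $\Gamma_+\simeq\alpha\sqrt y$ when $\alpha^2/y\to0$. We apply Eqs.~(\ref{bounds}) and (\ref{lorentz}) to the positive and negative parts of $w$. Since $\langle w\delta(\eps)\rangle=W$, Eq.~(\ref{weak}) follows.

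\subsection*{Appendix C : The dilute limit in two or more dimensions}
\renewcommand{\theequation}{C.\arabic{equation}}
\setcounter{equation}{0}

We prove that for every continuous function $f$,
\begin{equation}
\Gamma\,\langle f\,\Gb\rangle\longrightarrow\pi\langle f\delta(\eps)\rangle
\label{goal}
\end{equation}
along any sequence with $y\to0$, $\eta\to0$ and arbitrary $\alpha$. The choice $f=w$ gives Eq.~(\ref{main}). Note that $\Gamma\le\eta+y/(\pi\rho)$ tends to zero. In the first four steps $\eta>0$, $\gamma$ stands for $\gamma(\eta)$, and $G^0=(\eps^2+\eta^2)^{-1}$.

\emph{(i) Absence of nesting.} Consider the normalized four denominator integral \cite{erdos,black},
\begin{align}
\kappa&=\frac{\eta^2}{\gamma^3}\sum_r|G^0_{0r}|^4\nonumber\\
&=\int\frac{\eta^2\,d\mu_\eta(k_1)d\mu_\eta(k_2)d\mu_\eta(k_3)}{\eps(k_1+k_2-k_3)^2+\eta^2}\le1 ,
\label{kappa}
\end{align}
where $\mu_\eta$ is the probability measure proportional to $G^0(k)dk$. We claim that $\kappa\to0$ as $\eta\to0$.

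By Eq.~(\ref{lorentz}), $\mu_\eta$ converges weakly to a measure $\mu$ on $S$ with a continuous density. For $\eta<z$ the integrand is at most $z^2/(\eps^2+z^2)$. Letting $\eta\to0$ and then $z\to0$, we see that $\limsup\kappa$ is at most the probability that $k_1+k_2-k_3\in S$, for three independent points of law $\mu$.

Since $S$ has no flat part, the normals at $k_1$ and $k_2$ are almost surely not parallel. The two tangent planes then span $\mathbb R^d$, so the map $(k_1,k_2)\mapsto k_1+k_2$ is a submersion almost everywhere. The law of $k_1+k_2$ is therefore absolutely continuous. It gives zero weight to the hypersurface $S+k_3$, which proves the claim.

\emph{(ii) A norm estimate.} Let $N$ be the norm of $G^0$ from $\ell^{4/3}$ to $\ell^4$. The Riesz-Thorin theorem states, for this pair of exponents, that $\|O\|_{4/3\to4}^2\le\|O\|_{2\to2}\|O\|_{1\to\infty}$. Put $\theta=\kappa^{1/4}$ and split $G^0=G^>+G^<$, where $G^>$ retains the elements whose modulus exceeds $\theta\gamma$. Then
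\begin{equation}
\sum_r|G^>_{0r}|\le(\theta\gamma)^{-3}\sum_r|G^0_{0r}|^4=\theta/\eta^2 .
\end{equation}
The $2\to2$ and $1\to\infty$ norms of $G^>$ are thus at most $\theta/\eta^2$ and $\gamma$. Those of $G^<$ are at most $2/\eta^2$ and $\theta\gamma$. Therefore
\begin{equation}
N^2\le(1+\sqrt2)^2\,\theta\gamma/\eta^2\le6\,\theta\gamma/\eta^2 .
\label{N}
\end{equation}

\emph{(iii) Self-averaging of $G_{00}$.} Let $G$ be any of the interpolating Green's functions of Appendix B, with $p\le y$. Since $0\le G\le G^0$, the Cauchy-Schwarz inequality gives
\begin{equation}
|\langle\phi|G|0\rangle|^2\le\langle\phi|G^0|\phi\rangle\,G_{00}\le N\|\phi\|_{4/3}^2\,G_{00}
\end{equation}
for every $\phi$. By duality, $\sum_r|G_{0r}|^4\le N^2G_{00}^2$.

The Efron-Stein inequality \cite{efron} bounds the variance of a function of independent Bernoulli variables by $p(1-p)\sum_r\E(\Delta_r^2)$, where $\Delta_r$ is its increment when $n_r$ goes from 0 to 1. With Eq.~(\ref{rank}), and then translation invariance,
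\begin{align}
\operatorname{Var}G_{00}&\le p\sum_r\E\frac{(1-n_r)|G_{0r}|^4}{(\beta+G_{rr})^2}\nonumber\\
&=p\,\E\frac{(1-n_0)\sum_r|G_{0r}|^4}{(\beta+G_{00})^2}\nonumber\\
&\le\frac{yN^2\gamma^2}{(\alpha^{-2}+\gamma)^2}\equiv\Delta^2 .
\label{var}
\end{align}
The last line uses $G_{00}\le\gamma$ and $\beta\ge\alpha^{-2}$. For small $\eta$, Eq.~(\ref{gamma}) implies $y\le2\Gamma^2(\alpha^{-2}+\gamma)$. Together with Eq.~(\ref{N}), this gives
\begin{equation}
(\Gamma\Delta)^2\le12\,\theta\,(\Gamma/\eta)^4(\eta\gamma)^2 .
\label{small}
\end{equation}
The product $\eta\gamma$ is bounded and $\theta\to0$. Hence $\Gamma\Delta\to0$ whenever $\Gamma/\eta$ stays bounded.

\emph{(iv) The case of bounded $\Gamma/\eta$.} We use the interpolation again, now with $p(m_0)=0$ and a constant $u=\gamma(\Gamma_*)$, where $\Gamma_*^2=m_0+\eta^2$. We choose $m_0$ so that $p(0)=y$, that is,
\begin{equation}
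1-y=(1-m_0/\alpha^2)\,e^{-m_0\gamma(\Gamma_*)} .
\end{equation}
For $y<1/2$ a solution exists by continuity. It satisfies $m_0[\alpha^{-2}+\gamma(\Gamma_*)]=y[1+O(y)]$. Since $\gamma(\Gamma_*)\ge(\|\eps\|_\infty^2+\Gamma_*^2)^{-1}$, this forces $m_0\to0$, and so $\gamma(\Gamma_*)\simeq\pi\rho/\Gamma_*$. Writing Eq.~(\ref{gamma}) as $\varphi(\Gamma)=y$, we have shown that $\varphi(\Gamma_*)\simeq\varphi(\Gamma)$. The function $\varphi(z)/z$ is increasing for $z>\eta$, and therefore $\Gamma_*\simeq\Gamma$.

Let $J_f(m)=\tau(fG)$. In particular $J_1=\E G_{00}$ and $J_1(m_0)=u$. From Eq.~(\ref{flow}),
\begin{equation}
\frac{dJ_f}{dm}=\E\Big[(1-n_0)\frac{u-G_{00}}{\beta+G_{00}}(GfG)_{00}\Big].
\end{equation}
Because $G\le(m+\eta^2)^{-1}$, we have $|(GfG)_{00}|\le\|f\|_\infty G_{00}/(m+\eta^2)$. The factor $G_{00}$ cancels the denominator $\beta+G_{00}$, and Eq.~(\ref{var}) gives
\begin{equation}
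\Big|\frac{dJ_f}{dm}\Big|\le\|f\|_\infty\,\frac{|J_1-u|+\Delta}{m+\eta^2}.
\label{gron}
\end{equation}
For $f=1$, Gronwall's lemma started at $m_0$ yields $|J_1-u|+\Delta\le\Delta\,\Gamma_*^2/(m+\eta^2)$. We insert this bound in Eq.~(\ref{gron}) and integrate:
\begin{equation}
\Big|\langle f\Gb\rangle-\Big\langle\frac f{\eps^2+\Gamma_*^2}\Big\rangle\Big|\le\|f\|_\infty\,\Delta\,\frac{m_0}{\eta^2}.
\end{equation}
The ratio $m_0/\eta^2$ is bounded and $\Gamma\Delta\to0$. Equation~(\ref{goal}) now follows from Eq.~(\ref{lorentz}).

\emph{(v) The case $\eta/\Gamma\to0$, including $\eta=0$.} Let $\Gamma_0$ be the root of $\Gamma_0^2/\alpha^2+\pi\rho\Gamma_0=y$. The same monotonicity argument gives $\Gamma\simeq\Gamma_0$. Fix a small $b>0$ and put $z=b\Gamma_0$. Far enough in the sequence we have $\eta<z$, $z^2/\alpha^2\le b^2y$ and $\Lambda(z)\le3by$. By Eq.~(\ref{compare}),
\begin{equation}
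\Gb_{y,\alpha,z}\le\Gb_{y,\alpha,\eta}\le\Gb_{y_1,\alpha_1,z},
\label{sandwich}
\end{equation}
with $1-4b\le y_1/y\le1$ and $1-b^2\le\alpha_1^2/\alpha^2\le1$.

For the parameters of the right side, write the root of Eq.~(\ref{gamma}) as $\lambda\Gamma_0$, and put $c=\Gamma_0^2/(\alpha^2y)\in[0,1]$. Then
\begin{equation}
\Big(1-\frac{b^2}{\lambda^2}\Big)\Big[c\,\frac{\alpha^2}{\alpha_1^2}\lambda^2+(1-c)\lambda\Big]=\frac{y_1}y ,
\end{equation}
where $\alpha^2/\alpha_1^2$ means 1 for vacancies. Hence $\lambda=1+O(b)$, uniformly in $c$. The same holds for the parameters of the left side. Both sides of Eq.~(\ref{sandwich}) thus fall under step (iv).

For $f\ge0$, every limit point of $\Gamma\langle f\Gb\rangle$ is then $[1+O(b)]\pi\langle f\delta(\eps)\rangle$. Letting $b\to0$ proves Eq.~(\ref{goal}), and linearity removes the sign condition on $f$. Any sequence has a subsequence of type (iv) or (v). This completes the proof, including the uniformity in $\alpha$.

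\emph{(vi) The examples.} For the coupled chains, the critical values of $\eps$ are $\pm2\pm2t_\perp\neq0$. The Fermi surface consists of the analytic curves $k_x=\pm2\arccos[-t_\perp\cos(k_y/2)]$. They are not straight, so each slope occurs finitely many times in a period. For the cubic lattice, $\eps=2\sum_\mu\cos(k_\mu/2)$ has the critical values $\pm2$ and $\pm6$. The normal is parallel to a vector $e$ when $\sin(k_\mu/2)=\lambda e_\mu$ for some $\lambda$. These points lie on finitely many curves, which have zero area.

\subsection*{Appendix D : The crossover function of the stub chain}
\renewcommand{\theequation}{D.\arabic{equation}}
\setcounter{equation}{0}

Here we obtain Eqs.~(\ref{F}) and (\ref{ode}), by the method of Frisch and Lloyd \cite{frisch}. After a change of sign on every second A site, $\eps^2$ is the positive lattice Laplacian. At $\eta=0$, $G_{00}$ is then the resistance to ground of a chain of unit resistors, with a conductance $\alpha^2$ to ground at each stub:
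\begin{align}
G_{00}&=\big(\alpha^2n_0+\mathcal R_+^{-1}+\mathcal R_-^{-1}\big)^{-1},\\
\mathcal R_+&=\ell_1+\cfrac1{\alpha^2+\cfrac1{\ell_2+\cdots}}\ .
\end{align}
The $\ell_i$ are the successive distances to the stubs on the right. They are independent and geometric with mean $1/y$. The resistance $\mathcal R_-$ is an independent copy of $\mathcal R_+$.

We realize $\ell_i=\lceil\xi_i/|\ln(1-y)|\rceil$, with independent exponential variables $\xi_i$ of unit mean. The elements of the continued fraction for $y\mathcal R_+$ are $y\ell_i\to\xi_i$ and $\alpha^2/y\to\nu$. A continued fraction with positive elements converges when their sum diverges, and its value lies between any two consecutive convergents. Hence $1/(y\mathcal R_\pm)\to Z_\pm$ almost surely, where in law
\begin{equation}
Z=\Big(\xi+\frac1{\nu+\tilde Z}\Big)^{-1}
\label{Z}
\end{equation}
and $\tilde Z$ is a copy of $Z$ independent of $\xi$. The bound $yG_{00}\le\xi_1+1+y/\alpha^2$ allows dominated convergence, and shows that the event $n_0=1$ contributes $O(y)$. With $L(s)=\E e^{-sZ}$,
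\begin{equation}
y\sigma_{fb}\to\E\frac1{Z_++Z_-}=\int_0^\infty L(s)^2ds .
\end{equation}

By Eq.~(\ref{Z}), $\partial_\xi e^{-sZ}=sZ^2e^{-sZ}$. We average this relation with the weight $e^{-\xi}$ and integrate by parts. The result is $s\,d^2L/ds^2=L-e^{-\nu s}L$, and $L(\infty)=0$ because $Z>0$. The difference of two solutions of Eq.~(\ref{ode}) can have neither a positive maximum nor a negative minimum, so the solution is unique. For $\nu=\infty$ we have $Z=1/\xi$, and $F=\E[\xi_+\xi_-/(\xi_++\xi_-)]=1/3$.

\subsection*{Appendix E : Other arrangements, hosts and orbital positions}
\renewcommand{\theequation}{E.\arabic{equation}}
\setcounter{equation}{0}

To prove Eq.~(\ref{any}), we sum Eq.~(\ref{identity}) over the directions. This replaces $w$ by $\tilde w=|\nabla\eps|^2-\eps\nabla^2\eps$, which is positive in a fixed shell $\mathcal S=\{|\eps|<\eps_0\}$. Outside the shell $\Gb\le\eps_0^{-2}$, and the contribution is $O(1)$.

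Write $\Gb=(1-q)/(\eps^2+\eta^2)$. Since $0\le G\le G^0$, we have $0\le q(k)\le1$. Moreover $\langle q\rangle=\E[\alpha^2n_0G_{00}]\le y$, because $G_{00}\le\alpha^{-2}$ on a site that carries a stub. For vacancies, $\langle q\rangle=y$. For $h\ge0$ and $b>0$ one has $(1-q)h\ge\min(h,b^{-2})-qb^{-2}$. The left side of Eq.~(\ref{any}) is therefore at least
\begin{equation}
\big\langle1_{\mathcal S}\min(\tilde w/\eps^2,\,b^{-2})\big\rangle-y\,b^{-2}-O(1).
\end{equation}
At a small distance $l$ from $S$, $\tilde w/\eps^2\simeq l^{-2}$. As $b\to0$ the first term is thus $[4\mathcal A+o(1)]/b$. The choice $b=y/(2\mathcal A)$ gives Eq.~(\ref{any}).

For the honeycomb lattice $\eps$ is complex. Equations~(\ref{metric}), (\ref{bounds}) and (\ref{pos}) do not use the reality of $\eps$, and hold with $|\eps|^2$ in place of $\eps^2$. Since $R\le1$,
\begin{equation}
\sigma_{fb}\le2\Big\langle\frac{|\eps'|^2}{|\eps|^2+\Gamma_+^2}\Big\rangle .
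\end{equation}
With conical nodes in two dimensions, the right side is $O(\ln(1/\Gamma_+))$ and $\Lambda(z)=O(z^2\ln(1/z))$. At fixed $\alpha$ we then have $\Gamma_+\ge y$ for small $y$, and the logarithmic bound follows.

Finally, displacing the orbitals replaces $x$ by $x+\chi$, with $\chi$ diagonal and bounded. Since $\|[\chi,P]\|_\tau^2=2\|(1-P)\chi P\|_\tau^2\le2y\|\chi\|^2$, the quantity $\sqrt{g_{fb}}$ changes by at most $\|\chi\|$. This is negligible when $g_{fb}$ diverges. In the diluted sawtooth chain of Ref.~\cite{bouzerar}, with amplitudes $a_i$ on the backbone and $b_i$ on the remaining apex sites, the quadratic form of $2t-H$ is $t\sum_i|a_i+a_{i+1}+\sqrt2\,n_ib_i|^2$. Its FB is therefore that of the stub chain with $\alpha=\sqrt2$, up to such a displacement, and Eq.~(\ref{F}) applies with $\nu=\infty$.

\begin{thebibliography}{99}
\bibitem{provost} J. P. Provost and G. Vall\'ee, Commun. Math. Phys. \textbf{76}, 289 (1980).
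\bibitem{peotta} S. Peotta and P. T\"orm\"a, Nat. Commun. \textbf{6}, 8944 (2015).
\bibitem{mayou} G. Bouzerar and D. Mayou, Phys. Rev. B \textbf{103}, 075415 (2021).
\bibitem{mitscherling} J. Mitscherling and T. Holder, Phys. Rev. B \textbf{105}, 085154 (2022).
\bibitem{bouzerar} G. Bouzerar, \emph{Giant boost of the quantum metric in disordered one dimensional flat band systems}, arXiv:2205.06164.
\bibitem{thumin} M. Thumin and G. Bouzerar, arXiv:2406.18153.
\bibitem{marsal} Q. Marsal and A. M. Black-Schaffer, arXiv:2406.01408.
\bibitem{chau} C. W. Chau, T. Xiang, S. A. Chen, and K. T. Law, arXiv:2602.01354.
\bibitem{yin} B. Yin, Z. Wang, and Q. Wu, arXiv:2604.17438.
\bibitem{fu} B. Fu, Y. Qin, J. Li, and C.-A. Li, arXiv:2612.03008.
\bibitem{units} The unit is $2e^2a^2/(hv_c)$ per spin, where $a$ is the unit of length and $v_c$ the cell volume. In one dimension this is twice the constant $\sigma_0$ of Ref.~\cite{bouzerar}. With this choice the relation $\sigma_{fb}=2yg_{fb}$ has the same form in both papers, and reduced values can be compared directly.
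\bibitem{marrazzo} A. Marrazzo and R. Resta, Phys. Rev. Lett. \textbf{122}, 166602 (2019).
\bibitem{soven} P. Soven, Phys. Rev. \textbf{156}, 809 (1967).
\bibitem{velicky} B. Velick\'y, Phys. Rev. \textbf{184}, 614 (1969).
\bibitem{ostrovsky} P. M. Ostrovsky \emph{et al.}, \emph{Density of states in a two-dimensional chiral metal with vacancies}, arXiv:1404.6139.
\bibitem{black} A. Black, R. Drogin, and F. Hern\'andez, arXiv:2506.06468.
\bibitem{huhtinen} K.-E. Huhtinen and P. T\"orm\"a, arXiv:2212.03192.
\bibitem{minimal} K.-E. Huhtinen, J. Herzog-Arbeitman, A. Chew, B. A. Bernevig, and P. T\"orm\"a, Phys. Rev. B \textbf{106}, 014518 (2022).
\bibitem{ducorsky} Z. Ducorsky and J. Shapiro, arXiv:2612.45867.
\bibitem{combes} J. M. Combes and L. Thomas, Commun. Math. Phys. \textbf{34}, 251 (1973).
\bibitem{bruggeman} D. A. G. Bruggeman, Ann. Phys. (Leipzig) \textbf{416}, 636 (1935).
\bibitem{bss} J. Batson, D. A. Spielman, and N. Srivastava, SIAM J. Comput. \textbf{41}, 1704 (2012); N. Srivastava and R. Vershynin, Ann. Probab. \textbf{41}, 3081 (2013).
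\bibitem{erdos} L. Erd\H{o}s and M. Salmhofer, Math. Z. \textbf{257}, 261 (2007).
\bibitem{efron} B. Efron and C. Stein, Ann. Statist. \textbf{9}, 586 (1981); J. M. Steele, Ann. Statist. \textbf{14}, 753 (1986).
\bibitem{frisch} H. L. Frisch and S. P. Lloyd, Phys. Rev. \textbf{120}, 1175 (1960).
\end{thebibliography}

\end{document}
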